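\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\jk}{\langle k\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of partial data stability]{A short proof of partial data stability for a magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Potenciano-Machado's stability estimates for the magnetic Schr\"odinger operator in dimension $n\geq3$, with Dirichlet data supported near the shadowed face of the boundary and Neumann data measured near the illuminated face. The moduli are of $\log\log$ type for the magnetic field and of $\log\log\log$ type for the electric potential. The main new step is that elliptic regularity allows the boundary term of the classical Carleman estimate to be measured in $H^{-1/2}$. No pseudodifferential calculus, reflected phase, Radon transform or Hodge decomposition is needed, and the domain does not have to be simply connected.
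\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is a bounded open subset of $\R^n$, $n\geq3$, with smooth boundary and outer unit normal $\nu$. A real Lipschitz vector field $A$ and a function $q\in L^\infty(\Omega)$ define the operator
\[
\LL_{A,q}=-(\nabla+iA)^2+q .
\]
When $0$ is not a Dirichlet eigenvalue, its Dirichlet-to-Neumann (DN) map $\Lambda_{A,q}:H^{1/2}(\bd)\to H^{-1/2}(\bd)$ sends the trace of a solution $u\in H^1(\Omega)$ of $\LL_{A,q}u=0$ to $(\partial_\nu+iA\cdot\nu)u$. In weak form,
\begin{equation}\label{DN}
\langle\Lambda_{A,q}u,v\rangle=\int_\Omega(\nabla+iA)u\cdot(\nabla-iA)v+quv,\qquad v\in H^1(\Omega).
\end{equation}
This pairing and all dot products are complex bilinear. We ask how stably the coefficients are determined when the inputs are supported in a set $B\subset\bd$ and the outputs are read on a set $F\subset\bd$.

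For $A=0$, Bukhgeim and Uhlmann \cite{BU} proved uniqueness when $B=\bd$ and $F$ is a neighborhood of the face illuminated from a fixed direction. Heck and Wang \cite{HW} made this quantitative. Kenig, Sj\"ostrand and Uhlmann \cite{KSU} treated illumination from a point and also restricted the inputs. Double logarithmic stability with restricted inputs is due to Caro, Dos Santos Ferreira and Ruiz \cite{CDR}; see also Choulli, Kian and Soccorsi \cite{CKS}.

For $A\neq0$, gauge invariance \cite{Su} means that one aims at $q$ and the magnetic field $dA$, where $A$ is viewed as a $1$-form. Partial data uniqueness was proved by Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU} for $B=\bd$, and by Chung \cite{Ch} for restricted inputs. Stability for $B=\bd$ is studied in \cite{Tz,PRT}. Potenciano-Machado \cite{Po} obtained stability with both inputs and outputs restricted. Our purpose is to give a simpler proof of his estimates.

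We keep the setting of \cite{Po}. Given a nonempty open set $N\subset S^{n-1}$, put
\[
F_N=\bigcup_{\xi\in N}\{x\in\bd:\xi\cdot\nu(x)<0\},\qquad
B_N=\bigcup_{\xi\in N}\{x\in\bd:\xi\cdot\nu(x)>0\}.
\]
Take open sets $F\supset F_N$ and $B\supset B_N$ in $\bd$, and a smooth cutoff $\chi$ supported in $F$ with $\chi=1$ on $F_N$. The partial DN map $\Lambda^\sharp_{A,q}$ is the restriction of $\chi\Lambda_{A,q}$ to data supported in $\overline B$. It carries the operator norm from $H^{1/2}(\bd)$ to $H^{-1/2}(\bd)$. For two pairs $(A_j,q_j)$ whose DN maps are defined, we write $\Lambda_j$ and $\Lambda_j^\sharp$. The admissible classes are
\begin{align*}
\mathscr A(\Omega,M)&=\{A\in W^{2,\infty}(\Omega;\R^n):\|A\|_{W^{2,\infty}}\leq M\},\\
\mathscr Q(\Omega,M,\sigma)&=\{q\in L^\infty(\Omega)\cap H^\sigma(\Omega):\|q\|_{L^\infty}+\|q\|_{H^\sigma}\leq M\}.
\end{align*}
Constants $C$ and $\tau_0\geq1$ may change from line to line. They depend only on $n,\Omega,N,M$ and on the exponent $s$ or $\sigma$ below.

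\begin{thm}[Magnetic field]\label{magnetic}
Let $M>0$ and $s\in(0,1/2)$. Suppose that $A_1,A_2\in\mathscr A(\Omega,M)$ agree on $\bd$ and that $\|q_1\|_{L^\infty},\|q_2\|_{L^\infty}\leq M$. If $\|\Lambda_1^\sharp-\Lambda_2^\sharp\|\leq\delta$ with $0<\delta<e^{-1}$, then
\[
\|d(A_1-A_2)\|_{L^2(\Omega)}\leq C\,(\log|\log\delta|)^{-s}.
\]
\end{thm}

\begin{thm}[Electric potential]\label{electric}
Let $M>0$ and $\sigma\in(0,1/2)$, and let $\bd$ be connected. Suppose that $A_1,A_2\in\mathscr A(\Omega,M)$ agree on $\bd$ and that $q_1,q_2\in\mathscr Q(\Omega,M,\sigma)$. If $\|\Lambda_1^\sharp-\Lambda_2^\sharp\|\leq\delta$ with $0<\delta<e^{-e}$, then
\[
\|q_1-q_2\|_{L^2(\Omega)}\leq C\,(\log\log|\log\delta|)^{-\sigma}.
\]
\end{thm}

\begin{rem}
Theorem \ref{magnetic} contains \cite[Theorem 1.1]{Po}, where $\Omega$ is simply connected and the exponent is some $\lambda/2<1/4$. There too, the proof is for small $\delta$, and its constants depend on $N$ and on $\|q_j\|_{L^\infty}$.

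Theorem \ref{electric} corresponds to \cite[Theorem 1.2]{Po}, again without simple connectedness. That statement has exponent $\lambda/2$ and records no dependence of $C$ or $\lambda$ on $\sigma$. Some such dependence is unavoidable. Indeed, take $A_1=A_2=0$, $q_2=0$ and $q_1=c\sin(jx_1)$ with $c>0$ small and fixed. With the usual Bessel potential norms, $q_1\in\mathscr Q(\Omega,M,\sigma_j)$ for some $\sigma_j>0$. As $j\to\infty$, Rellich's theorem gives $\|\Lambda_1-\Lambda_2\|\to0$, whereas $\|q_1\|_{L^2}\not\to0$. The proof in \cite[Section 3.1]{Po} needs an a priori $H^\lambda$ bound for $q_1-q_2$, hence $\lambda\leq\sigma$. It therefore yields an exponent at most $\sigma/2$, which Theorem \ref{electric} improves to $\sigma$. We do not claim an exponent that stays bounded below as $\sigma\to0$.
\end{rem}

The proof in \cite{Po} rests on three substantial results. We replace each of them by an elementary argument.

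The first is a version for linear weights of Chung's Carleman estimate in $H^{-1}$, whose proof in \cite{Ch} flattens the boundary and uses operators of pseudodifferential type. Together with a reflected phase and amplitude, it produces complex geometrical optics (CGO) solutions that vanish on part of the boundary and have controlled gradients. The recent work of Zhao and Yuan \cite{ZY} on a related problem still takes this route. We use only the classical $L^2$ Carleman estimate, and weaken its \emph{boundary} norm by elliptic regularity (Proposition \ref{weak}). Duality then gives $H^1$ solutions directly. Their remainders are only $O(\tau^{-1/8})$, but any negative power of $\tau$ is enough.

The second is the quantitative support theorem for the Radon transform from \cite{CDR}. We estimate the Fourier transform on a cone instead, as in \cite{HW,Tz,CKS}, and leave the cone by one application of the three circles theorem.

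The third is the Hodge decomposition from \cite{Tz}. We observe that the phase of the CGO amplitudes is already a suitable complex gauge (Lemma \ref{gauge}).

The other ideas are known. Proposition \ref{carleman} is the linear case of an estimate in \cite{DKSU}, proved by convexifying the weight as in \cite{KSU}. Prescribing boundary values by duality comes from \cite{KSU}, and the overall scheme is close to those of \cite{CDR,CKS} for $A=0$. The smoothing of amplitudes is standard; see \cite{KU}. Lemma \ref{identity} is a form of Alessandrini's identity, and Lemma \ref{remove} goes back to Eskin and Ralston \cite{ER}; see also \cite{Su,KU}. Gauges obtained from a Hodge decomposition and corrected by a cutoff appear in \cite{CP}. We include proofs of all the steps we use, apart from textbook facts.

For the local problem, where $F=B$ is an arbitrary open set, uniqueness has recently been established when $A=0$; see \cite{FK} and the references there. Those results are not used here.

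Section 2 contains the proof of Theorem \ref{magnetic}, and Section 3 that of Theorem \ref{electric}.

\section{Stability estimate for the magnetic field}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and
\[
|g|_t=\|(1-\Delta_{\bd})^{t/2}g\|_{L^2(\bd)},\qquad \jk=1+|k|,\qquad \widehat f(k)=\int e^{-ik\cdot x}f\,dx .
\]
We use the following standard facts \cite{LM}. The map $w\mapsto(\Delta w,w|_{\bd})$ is an isomorphism from $H^j(\Omega)$ onto $H^{j-2}(\Omega)\times H^{j-1/2}(\bd)$ for $j=1,2,3$. The map $\partial_\nu:H^j(\Omega)\to H^{j-3/2}(\bd)$ is bounded for $j=2,3$. Extension by zero is bounded from $H^s(\Omega)$ to $H^s(\R^n)$ for $0<s<1/2$.

\subsection{CGO solutions from the classical Carleman estimate}

Fix a closed spherical cap $K\subset N$ of positive radius. The points $x\in\bd$ with $\xi\cdot\nu(x)\geq0$ for some $\xi\in K$ form a compact set. Tilting $\xi$ slightly towards $\nu(x)$ shows that this set lies in the open set $B_N$. Choose a real $\psi_B\in C_0^\infty(B_N)$ equal to $1$ on it, and choose $\psi_F\in C_0^\infty(F_N)$ in the same way for the inequality $\xi\cdot\nu(x)\leq0$.

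In this subsection, either $\xi\in K$ and $\psi=\psi_B$, or $-\xi\in K$ and $\psi=\psi_F$. By compactness there is $c_0>0$, independent of $\xi$, such that
\begin{equation}\label{geometry}
2\psi^2-\xi\cdot\nu\geq c_0\qquad\text{on }\bd .
\end{equation}
Let $\zeta\perp\xi$ be a unit vector and put $\rho=\xi+i\zeta$, so that $\rho\cdot\rho=0$. Let $A\in W^{1,\infty}(\R^n;\R^n)$ and $q\in L^\infty(\Omega)$ have norms at most $C$.

\begin{thm}\label{cgo}
Let $a\in W^{1,\infty}(\R^n)$ satisfy $\rho\cdot(\nabla+iA)a=0$. For $\tau\geq\tau_0$, the equation $\LL_{A,q}u=0$ has a solution $u=e^{\tau\rho\cdot x}v\in H^1(\Omega)$ whose trace is supported in $\supp\psi$ and for which
\[
\|v-a\|+\tau^{-1}\|\nabla v\|\leq C\tau^{-1/8}\|a\|_{W^{1,\infty}}.
\]
\end{thm}

The conjugated operator $P=e^{-\tau\rho\cdot x}\LL_{A,q}e^{\tau\rho\cdot x}$ and its transpose $P^t=e^{\tau\rho\cdot x}\LL_{-A,q}e^{-\tau\rho\cdot x}$ are
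\[
P=\LL_{A,q}-2\tau\rho\cdot(\nabla+iA),\qquad P^t=\LL_{-A,q}+2\tau\rho\cdot(\nabla-iA).
\]
For $w$ in $\mathcal D=H^2(\Omega)\cap H_0^1(\Omega)$, set
\[
Y(w)=\|P^tw\|+\tau^{1/2}|\psi\partial_\nu w|_0 .
\]

\begin{prop}[The classical Carleman estimate]\label{carleman}
For $\tau\geq\tau_0$ and $w\in\mathcal D$,
\[
\tau\|w\|+\|\nabla w\|+\tau^{1/2}|\partial_\nu w|_0\leq CY(w).
\]
\end{prop}

\begin{proof}
Rotate so that $\xi=e_1$. Let $\varphi=\tau x_1+\kappa x_1^2/2$ with $\kappa\geq1$ to be fixed, and take $\tau\geq\kappa$ so large that $\tau/2\leq\varphi'\leq2\tau$ on $\overline\Omega$. Put $u=e^{-\tau\rho\cdot x}w$ and $v=e^\varphi u$. Then
\[
e^\varphi\Delta u-\kappa v=S_1+S_2,\qquad S_1=\Delta v+\varphi'^2v,\qquad S_2=-2\varphi'\partial_1v-2\kappa v .
\]
Since $v=0$ and $\nabla v=\nu\,\partial_\nu v$ on $\bd$, integration by parts gives
\begin{align*}
2\re(\Delta v,-2\varphi'\partial_1v)&=4\kappa\|\partial_1v\|^2-2\kappa\|\nabla v\|^2-2\int_{\bd}\varphi'\nu_1|\partial_\nu v|^2,\\
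2\re(\varphi'^2v,-2\varphi'\partial_1v)&=6\kappa\|\varphi'v\|^2,\\
2\re(S_1,-2\kappa v)&=4\kappa\|\nabla v\|^2-4\kappa\|\varphi'v\|^2 .
\end{align*}
The left sides add up to $2\re(S_1,S_2)\leq\|S_1+S_2\|^2$. By \eqref{geometry},
\[
2\kappa\big(\|\nabla v\|^2+\|\varphi'v\|^2\big)+c_0\tau|\partial_\nu v|_0^2\leq\|S_1+S_2\|^2+8\tau|\psi\partial_\nu v|_0^2 .
\]
On the other hand,
\[
\|S_1+S_2\|^2\leq2\|e^\varphi\LL_{-A,q}u\|^2+C_0\big(\|\nabla v\|^2+\|\varphi'v\|^2\big)
\]
with $C_0\geq1$ independent of $\kappa$ and $\tau$. Fix $\kappa=C_0$ and absorb the last term. Finally, $v=Ew$ and $e^\varphi\LL_{-A,q}u=EP^tw$, where $E=e^{\kappa x_1^2/2-i\tau\zeta\cdot x}$ satisfies $1\leq|E|\leq C$ and $|\nabla E|\leq C\tau$. This gives the estimate for $w$.
\end{proof}

By duality, Proposition \ref{carleman} yields solutions with boundary values in $L^2(\bd)$. To obtain boundary values in $H^{1/2}(\bd)$, we replace the boundary norm in $Y$ by that of $H^{-1/2}(\bd)$. What matters is that the resulting power of $\tau$ is less than $3/2$.

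\begin{prop}\label{weak}
For $\tau\geq\tau_0$ and $w\in\mathcal D$,
\[
Y(w)\leq2\|P^tw\|+2\tau^{11/8}|\psi\partial_\nu w|_{-1/2}.
\]
\end{prop}

\begin{proof}
Write $Y=Y(w)$ and $\Delta w=f_1+f_2$ with $f_2=2\tau\rho\cdot\nabla w$. Then $|f_1|\leq|P^tw|+C(|\nabla w|+\tau|w|)$, so Proposition \ref{carleman} gives $\|f_1\|\leq CY$ and $\|f_2\|\leq C\tau Y$. Hence $\|w\|_{H^2}\leq C\tau Y$, and therefore $\|f_2\|_{H^1}\leq C\tau^2Y$. Split $w=w_1+w_2$, where $w_j\in H_0^1(\Omega)$ and $\Delta w_j=f_j$. Elliptic regularity gives
\[
|\psi\partial_\nu w_1|_{1/2}\leq CY,\qquad|\psi\partial_\nu w_2|_{3/2}\leq C\tau^2Y .
\]
Let $\Pi$ be the spectral projection of $(1-\Delta_{\bd})^{1/2}$ onto $[1,R]$. Then
\begin{align*}
|\psi\partial_\nu w|_0&\leq|\Pi(\psi\partial_\nu w)|_0+|(1-\Pi)(\psi\partial_\nu w_1)|_0+|(1-\Pi)(\psi\partial_\nu w_2)|_0\\
&\leq R^{1/2}|\psi\partial_\nu w|_{-1/2}+C\big(R^{-1/2}+\tau^2R^{-3/2}\big)Y .
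\end{align*}
With $R=\tau^{7/4}$ we obtain
\[
Y\leq\|P^tw\|+\tau^{11/8}|\psi\partial_\nu w|_{-1/2}+C\tau^{-1/8}Y,
\]
and the last term is absorbed for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cgo}]
Assume $\|a\|_{W^{1,\infty}}=1$. Let $b=a*\phi_h$, where $\phi_h$ is a standard mollifier at scale $h=\tau^{-1/2}$. Then $|b-a|\leq Ch$, $|b|+|\nabla b|\leq C$ and $|\Delta b|\leq C/h$. Since $A$ is Lipschitz,
\[
\rho\cdot(\nabla+iA)b=i\rho\cdot\big(Ab-(Aa)*\phi_h\big)=O(h).
\]
Thus $\|Pb\|\leq C\tau^{1/2}$. For $w\in\mathcal D$, Green's formula and the two propositions give
\begin{align*}
\Big|\int_\Omega bP^tw\Big|&=\Big|\int_\Omega wPb-\int_{\bd}b\,\partial_\nu w\Big|\leq C\tau^{-1/2}Y(w)\\
&\leq C\big(\tau^{-1/2}\|P^tw\|+\tau^{7/8}|\psi\partial_\nu w|_{-1/2}\big).
\end{align*}
So $(P^tw,\psi\partial_\nu w)\mapsto-\int_\Omega bP^tw$ is a well defined bounded functional on a subspace of $L^2(\Omega)\times H^{-1/2}(\bd)$. By the Hahn--Banach theorem it is represented by a pair $(r,g)$ with $\|r\|\leq C\tau^{-1/2}$ and $|g|_{1/2}\leq C\tau^{7/8}$. The function $v=b+r$ satisfies $\|v-a\|\leq C\tau^{-1/2}$ and
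\begin{equation}\label{veryweak}
\int_\Omega vP^tw=-\int_{\bd}\psi g\,\partial_\nu w,\qquad w\in\mathcal D .
\end{equation}
In particular $Pv=0$ in $\Omega$.

It remains to bound $v$ in $H^1$ and identify its trace. The operator $P^t+\Delta$ has order one and coefficients $O(\tau)$. Hence the functional
\[
\ell(w)=\int_\Omega v(P^t+\Delta)w=\int_\Omega w(Pb+\Delta b)+\int_\Omega r(P^t+\Delta)w
\]
on $H_0^1(\Omega)$ has norm at most $C\tau^{1/2}$. Let $\tilde v\in H^1(\Omega)$ solve $\Delta\tilde v=\ell$ with trace $\psi g$, so that $\|\tilde v\|_{H^1}\leq C\tau^{7/8}$. By Green's formula and \eqref{veryweak},
\[
\int_\Omega\tilde v\,\Delta w=\ell(w)+\int_{\bd}\psi g\,\partial_\nu w=\int_\Omega v\,\Delta w,\qquad w\in\mathcal D .
\]
Since $\Delta$ maps $\mathcal D$ onto $L^2(\Omega)$, we conclude that $v=\tilde v$.
\end{proof}

\subsection{From boundary data to an interior integral}

From now on the hypotheses of Theorem \ref{magnetic} are in force. Extend $A_2$ to a Lipschitz field on $\R^n$, of norm at most $C$ and supported in a fixed ball containing $\Omega$. Set $A_1=A_2$ outside $\Omega$. This extension is also Lipschitz, because $A_1=A_2$ on $\bd$. Put
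\[
W=A_1-A_2,\qquad V=q_1-q_2,
\]
with $V$ extended by zero. The form $dW$ on $\R^n$ is then the extension by zero of $d(A_1-A_2)|_\Omega$.

The following identity contains a free function $G$. We shall take $G=1$ for the magnetic field, and a complex gauge factor for the electric potential.

\begin{lem}\label{identity}
Let $u_1,u_2\in H^1(\Omega)$ solve $\LL_{A_1,q_1}u_1=0$ and $\LL_{-A_2,q_2}u_2=0$. Let $G$ be Lipschitz on $\overline\Omega$ with $G=1$ on $\bd$. Then
\[
\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle=\int_\Omega Z\cdot J+GVu_1u_2,
\]
where $Z=\nabla G-iGW$ and $J=u_2(\nabla+iA_1)u_1-u_1(\nabla-iA_2)u_2$.
\end{lem}

\begin{proof}
Let $\mathfrak b_j(u,v)$ be the right side of \eqref{DN} for $(A_j,q_j)$. Since $Gu_2$ and $u_2$ have the same trace, $\langle\Lambda_1u_1,u_2\rangle=\mathfrak b_1(u_1,Gu_2)$. The equation for $u_2$ says that $\mathfrak b_2(\cdot,u_2)$ vanishes on $H_0^1(\Omega)$, so $\langle\Lambda_2u_1,u_2\rangle=\mathfrak b_2(Gu_1,u_2)$. Subtract, using
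\begin{align*}
(\nabla-iA_1)(Gu_2)&=G(\nabla-iA_2)u_2+Zu_2,\\
(\nabla+iA_2)(Gu_1)&=G(\nabla+iA_1)u_1+Zu_1.\qedhere
\end{align*}
\end{proof}

Fix $\xi\in K$, a unit vector $\zeta\perp\xi$, and $k\in\R^n$ orthogonal to both. Let $\rho=\xi+i\zeta$. For bounded $f$ supported in the fixed ball, consider the Cauchy transform
\[
Tf(x)=\frac1{2\pi}\int_{\R^2}\frac{f(x-y_1\xi-y_2\zeta)}{y_1+iy_2}\,dy .
\]
The function $Tf$ is supported within a bounded distance of the plane spanned by $\xi$ and $\zeta$, and
\begin{equation}\label{cauchy}
|Tf(x)|\leq C(1+|x|)^{-1}\|f\|_{L^\infty}.
\end{equation}
On Lipschitz functions $T$ commutes with derivatives. Moreover $\rho\cdot\nabla Tf=f$, because the kernel is a fundamental solution of $\partial_{y_1}+i\partial_{y_2}$. Define
\[
\Phi=T(\rho\cdot W).
\]

\begin{prop}\label{interior}
Let $G$ and $Z$ be as in Lemma \ref{identity}. For $\tau\geq\tau_0$,
\begin{multline*}
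\Big|\int_\Omega(2\tau\rho\cdot Z+GV)\,e^{-ik\cdot x-i\Phi}\Big|\\
\leq C\jk\big(e^{C\tau}\delta+\tau^{7/8}\|Z\|_{L^\infty}+\tau^{-1/8}\|G\|_{L^\infty}\big).
\end{multline*}
\end{prop}

\begin{proof}
The amplitudes
\[
a_1=e^{-ik\cdot x-iT(\rho\cdot A_1)},\qquad a_2=e^{iT(\rho\cdot A_2)}
\]
solve $\rho\cdot(\nabla+iA_1)a_1=0$ and $\rho\cdot(\nabla-iA_2)a_2=0$. Their $W^{1,\infty}$ norms are at most $C\jk$ and $C$, respectively, and $a_1a_2=e^{-ik\cdot x-i\Phi}$. Apply Theorem \ref{cgo} to $(\rho,A_1,q_1,\psi_B,a_1)$ and to $(-\rho,-A_2,q_2,\psi_F,a_2)$. We obtain solutions $u_1=e^{\tau\rho\cdot x}v_1$ and $u_2=e^{-\tau\rho\cdot x}v_2$ with traces supported in $B_N$ and $F_N$, respectively. Since $\chi u_2=u_2$ on $\bd$,
\[
|\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle|\leq C\delta\|u_1\|_{H^1}\|u_2\|_{H^1}\leq C\jk e^{C\tau}\delta .
\]
Also $u_1u_2=v_1v_2$ and
\[
J=\big(2\tau\rho+i(A_1+A_2)\big)v_1v_2+v_2\nabla v_1-v_1\nabla v_2 .
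\]
Theorem \ref{cgo} and the Cauchy--Schwarz inequality therefore give
\[
\tau\|u_1u_2-a_1a_2\|_{L^1(\Omega)}+\|J-2\tau\rho\,a_1a_2\|_{L^1(\Omega)}\leq C\jk\tau^{7/8}.
\]
Insert these bounds in Lemma \ref{identity}.
\end{proof}

\begin{lem}\label{remove}
We have $\int_\Omega\rho\cdot W\,e^{-ik\cdot x-i\Phi}=\rho\cdot\widehat W(k)$.
\end{lem}

\begin{proof}
The Lipschitz function $\Theta=ie^{-i\Phi}-i-\Phi$ satisfies
\[
\rho\cdot\nabla\Theta=(e^{-i\Phi}-1)\,\rho\cdot W,\qquad|\Theta|\leq C|\Phi|^2\leq C(1+|x|)^{-2}.
\]
Test this equation with $e^{-ik\cdot x}\beta(x/R)$, where $\beta\in C_0^\infty(\R^n)$ equals $1$ near the origin. Since $\rho\cdot k=0$, after integration by parts only $\beta(x/R)$ is differentiated. The resulting integrand is $O(R^{-3})$ and is supported in a set of volume $O(R^2)$. Let $R\to\infty$.
\end{proof}

\subsection{The Fourier transform on a cone}

The frequencies $k$ allowed above form the cone
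\[
\Gamma=\bigcup_{\xi\in K}\xi^\perp;
\]
a suitable $\zeta$ always exists because $n\geq3$. Let $\xi_0$ be the center of $K$. If $|k\cdot\xi_0|/|k|$ is small enough, then the normalized projection of $\xi_0$ onto $k^\perp$ lies in $K$, so $k\in\Gamma$. Hence $\Gamma$ has nonempty interior. Being a cone, it contains a closed ball of radius $1$, whose center we call $\theta$.

\begin{lem}\label{cone}
Let $0<s<1/2$ and $0<\varepsilon<1$. Let $\|f\|_{H^s(\Omega)}\leq C$, and extend $f$ by zero. If $|\widehat f(k)|\leq\varepsilon\jk^2$ for all $k\in\Gamma$, then $\|f\|\leq C|\log\varepsilon|^{-s}$.
\end{lem}

\begin{proof}
Given $R>0$ and any $k\in\R^n$ with $|k|\leq R$, consider the holomorphic function
\[
g(z)=\widehat f\big(k+R(5+2z+2z^{-1})\theta\big),\qquad z\in\mathbb C\setminus\{0\}.
\]
For $|z|=1$ the number $5+2z+2z^{-1}$ lies in $[1,9]$. The argument of $\widehat f$ then belongs to $\Gamma$, so $|g(z)|\leq C\varepsilon(1+R)^2$. For $|z|=4$ we have $|g(z)|\leq Ce^{CR}$, since $\Omega$ is bounded. Hadamard's three circles theorem gives
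\[
|\widehat f(k)|^2=|g(-2)|^2\leq\max_{|z|=1}|g|\,\max_{|z|=4}|g|\leq C\varepsilon e^{CR}.
\]
Use this for $|k|\leq R$, and the bound on $f$ in $H^s(\R^n)$ for $|k|>R$. By Plancherel's theorem,
\[
\|f\|^2\leq C\big(\varepsilon e^{C_1R}+R^{-2s}\big)
\]
for some constant $C_1>0$. Take $R=|\log\varepsilon|/(2C_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{magnetic}}

We may assume that $\delta$ is small, since otherwise the a priori bounds give the result. Apply Proposition \ref{interior} with $G=1$, so that $Z=-iW$. After division by $\tau$, Lemma \ref{remove} yields
\[
|(\xi+i\zeta)\cdot\widehat W(k)|\leq C\jk\big(e^{C\tau}\delta+\tau^{-1/8}\big).
\]
For $\tau=|\log\delta|/(2C)$ the right side is $O(\jk|\log\delta|^{-1/8})$.

Given $k\in\Gamma\setminus\{0\}$, fix $\xi\in K\cap k^\perp$ and complete it to an orthonormal basis of $k^\perp$. Let $\zeta$ run through the other basis vectors and their negatives. This bounds every component of $\widehat W(k)$ orthogonal to $k$, so
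\[
|\widehat{dW}(k)|=|k\wedge\widehat W(k)|\leq C\jk^2|\log\delta|^{-1/8},\qquad k\in\Gamma .
\]
The components of $dW$ are bounded in $H^1(\Omega)$, hence in $H^s(\Omega)$. Lemma \ref{cone} with $\varepsilon=C|\log\delta|^{-1/8}$ gives $\|dW\|\leq C(\log|\log\delta|)^{-s}$. \qed

\section{Stability estimate for the electric potential}

Assume now the hypotheses of Theorem \ref{electric}, and keep the notation of Section 2. Put $m=\|dW\|_{L^\infty}$, so that $m\leq C$. We show that, up to errors of size $m$, the phase $\Phi$ is a primitive of $W$ that vanishes on the boundary.

\begin{lem}\label{gauge}
There is a Lipschitz function $\Psi$ on $\overline\Omega$ with $\Psi=\Phi$ on $\bd$ and
\[
\|W-\nabla\Phi\|_{L^\infty(\R^n)}+\|\Psi\|_{W^{1,\infty}(\Omega)}\leq Cm .
\]
\end{lem}

\begin{proof}
Each component of $W$ satisfies $W_l=T(\rho\cdot\nabla W_l)$. Hence
\[
W_l-\partial_l\Phi=T\Big(\sum_j\rho_j(\partial_jW_l-\partial_lW_j)\Big),
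\]
and \eqref{cauchy} gives $|W-\nabla\Phi|\leq Cm$ almost everywhere.

Since $\bd$ is compact, smooth and connected, any $x,y\in\bd$ are joined by a curve in $\bd$ of length at most $C|x-y|$. Mollify $W-\nabla\Phi$, integrate along this curve and pass to the limit. As $W$ and $\Phi$ are continuous and $W=0$ on $\bd$, we obtain
\[
|\Phi(x)-\Phi(y)|\leq Cm|x-y|,\qquad x,y\in\bd .
\]
Next, take a unit vector $\omega\perp\xi,\zeta$ and a point $x_0\in\bd$ where $\omega\cdot x$ attains its maximum over $\overline\Omega$. The plane through $x_0$ parallel to $\xi$ and $\zeta$ misses $\Omega$, so $\Phi(x_0)=0$. Let $\Psi$ be the extension of $\Phi|_{\bd}$ obtained by applying the formula $x\mapsto\min_{y\in\bd}(f(y)+Cm|x-y|)$ to its real and imaginary parts $f$. It has Lipschitz constant $O(m)$ and vanishes at $x_0$, which proves the lemma.
\end{proof}

\begin{prop}\label{potential}
For $k\in\Gamma$ and $\tau\geq\tau_0$,
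\[
|\widehat V(k)|\leq C\jk\big(e^{C\tau}\delta+\tau m+\tau^{-1/8}\big).
\]
\end{prop}

\begin{proof}
The function $G=e^{i(\Phi-\Psi)}$ equals $1$ on $\bd$. In $\Omega$ it satisfies
\[
|G|\leq C,\qquad Z=iG(\nabla\Phi-W-\nabla\Psi)=O(m),\qquad Ge^{-i\Phi}=1+O(m).
\]
The integral in Proposition \ref{interior} is therefore $\widehat V(k)+O(\tau m)$, and the estimate follows.
\end{proof}

\subsection{Proof of Theorem \ref{electric}}

Again we may assume that $\delta$ is small, so that $L=\log|\log\delta|$ is large. The restriction of $dW$ to $\Omega$ has Lipschitz constant at most $C$. Thus $|dW|\geq m/2$ on the intersection of $\Omega$ with a ball of radius $m/C$ centered in $\overline\Omega$. This intersection has volume at least $m^n/C$, so $m^{n+2}\leq C\|dW\|^2$. Theorem \ref{magnetic} with $s=1/4$ gives
\[
m\leq CL^{-2\mu},\qquad\mu=\frac1{4(n+2)} .
\]
Take $\tau=L^\mu$ in Proposition \ref{potential}. Since $\delta=\exp(-e^L)$, we obtain
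\[
|\widehat V(k)|\leq C\jk L^{-\mu/8},\qquad k\in\Gamma .
\]
Lemma \ref{cone}, with $s=\sigma$ and $\varepsilon=CL^{-\mu/8}$, yields $\|q_1-q_2\|\leq C(\log L)^{-\sigma}$. \qed

\end{document}
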